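\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sech}{sech}

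\begin{document}

\title[Breathers for bounded periodic coefficients]{Breathers for a Quasilinear Wave Equation with Bounded Periodic Coefficients: Exact Solitons in Kerr Waveguide Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real-valued, time-periodic, exponentially localized solutions of $g(x)w_{tt}-w_{xx}+h(x)(w_t^3)_t=0$ for bounded periodic coefficients, where $g$ jumps between positive and negative values and $h$ may be constant. They exist for almost every two-valued step potential of this kind and are smooth within each layer. Their frequencies have density one at band edges. Consequently every periodic stack of two Kerr dielectrics with different refractive indices carries exact self-localized waves of Maxwell's equations, with all higher harmonics retained, at almost every speed between the light speeds of the two materials. The equation is quasilinear hyperbolic on infinitely many layers, and the solutions bifurcate from continuous spectrum. The proof is a Nash--Moser iteration in which total internal reflection reduces the small divisor problem to one circle diffeomorphism for each hyperbolic layer.
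\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is about breathers of the quasilinear wave equation
\begin{equation}\label{quasi}
g(x)w_{tt}-w_{xx}+h(x)(w_t^3)_t=0,\qquad (x,t)\in\R\times\R,
\end{equation}
an exact reduction of Maxwell's equations in a Kerr medium. Kohler and Reichel \cite{KR} found breathers when $h$ is a delta distribution, and named the case of bounded coefficients as an open problem. We solve this problem for the periodic media which describe waveguide arrays. The nonlinearity may act on the whole line, and it is the only cause of localization, because the linear periodic equation has no localized modes. We begin with step potentials (Theorem~\ref{step}) and the consequence for Maxwell's equations (Theorem~\ref{maxwell}). Both follow from the general Theorem~\ref{general}.

A frequency $\omega>0$ belongs to a \emph{band} if $0$ is in the spectrum of $-\frac{d^2}{dx^2}-\omega^2g$ on $L^2(\R)$, and to a \emph{gap} otherwise. A measurable subset $\Omega$ of a gap has \emph{density one} at an endpoint $\omega_*$ of the gap if $\eta^{-1}|\{\omega\in\Omega:|\omega-\omega_*|<\eta\}|\to1$ as $\eta\to0$.

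\begin{thm}\label{step}
Fix $\ell\in(0,1)$ and $(h_1,h_2)\in\R^2\setminus\{0\}$. For $a,b>0$ let $g,h$ be the $1$-periodic functions with
\[
(g(x),h(x))=\begin{cases}(b,h_1),&|x|<\ell/2,\\(-a,h_2),&\ell/2<|x|<1/2.\end{cases}
\]
For almost every value of $a/b$ the following holds for all sufficiently large $n\in\N$. There is a band edge $\omega_n$ with $|\omega_n\ell\sqrt b+2\arctan\sqrt{b/a}-n\pi|<\pi/4$, and \eqref{quasi} has a breather of period $2\pi/\omega$ for all $\omega$ in a subset of the adjacent gap which has density one at $\omega_n$.

For each fixed $n\ge1$ the same conclusion holds for all $a/b$ outside a subset of $(0,\infty)$ of finite measure.
\end{thm}

\begin{thm}\label{maxwell}
Let $(V,\Gamma)$ be a periodic function of $x_3$ which equals $(V_1,\Gamma_1)$ on one subinterval of the period and $(V_2,\Gamma_2)$ on the rest, where $V_1>V_2>0$ and $(\Gamma_1,\Gamma_2)\neq0$. For almost every $\kappa\in(V_1^{-1/2},V_2^{-1/2})$ there is an unbounded set of $\omega>0$ of positive measure for which
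\begin{equation}\label{curl}
\nabla\times\nabla\times\mathbf E+\partial_t^2\bigl(V\mathbf E+\Gamma|\mathbf E|^2\mathbf E\bigr)=0
\end{equation}
has a nonzero real solution $\mathbf E=(0,u(x_3,x_1-\kappa t),0)$. The profile $u$ is $C^1$, smooth in each layer, $2\pi/\omega$-periodic in its second argument, and decays exponentially as $|x_3|\to\infty$.
\end{thm}

In the general setting $\R$ is divided into \emph{layers} $I_j=[x_j,x_{j+1}]$, $j\in\Z$, with finitely many layers per period. Layers with even index are called \emph{cores}, the others \emph{claddings}. A function is \emph{piecewise smooth} if it is $C^\infty$ up to the boundary on each layer. We assume:
\begin{equation}\tag{C0}\label{C0}
\begin{gathered}
g,h\text{ are real, even, $1$-periodic and piecewise smooth},\\
\inf g>0\text{ on each core},\qquad \sup g<0\text{ on each cladding}.
\end{gathered}
\end{equation}

\begin{defn}
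A breather is a nonzero real function $w\in C^1(\R^2)$ which is periodic in $t$, is piecewise smooth, solves \eqref{quasi} in each layer, and decays exponentially as $|x|\to\infty$ together with all its piecewise derivatives.
\end{defn}

In particular a breather is a distributional solution on $\R^2$ and has no shocks.

The ratio $a/b$ is replaced by a parameter $\lambda>0$. Set $g_\lambda=g$ on the cores and $g_\lambda=\lambda g$ on the claddings. Let $\Delta(\lambda,\omega)$ be half the trace of the monodromy matrix of $-u''=\omega^2g_\lambda u$. The bands of $g_\lambda$ are given by $|\Delta|\le1$, see \cite{Eastham}. Suppose that $\omega_*(\lambda)>0$ is continuous on an open interval $\Lambda$ and that at $(\lambda,\omega_*(\lambda))$, for all $\lambda\in\Lambda$,
\begin{equation}\tag{C1}\label{C1}
|\Delta|=1,\qquad \Delta\,\partial_\omega\Delta\int_0^1h\phi^4\,dx<0.
\end{equation}
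Here $\phi$ is a real periodic or antiperiodic solution of $-\phi''=\omega_*^2g_\lambda\phi$ with $\int_0^1\phi^2=1$. If $h>0$, condition \eqref{C1} selects a lower band edge, and if $h<0$ an upper one. Since $\omega_*^2\int_0^1g_\lambda\phi^2=\int_0^1\phi'^2>0$, we can define real numbers
\begin{equation}\label{mA}
m_*=-\frac{\omega_*\int_0^1g_\lambda\phi^2}{\Delta\,\partial_\omega\Delta},\qquad
A=\Bigl(\frac{8m_*}{3\int_0^1h\phi^4}\Bigr)^{1/2}.
\end{equation}
The last condition is the spectral gap hypothesis of \cite{KR}, required here for the higher harmonics only:
\begin{equation}\tag{C2}\label{C2}
|\Delta(\lambda,k\omega_*(\lambda))|>1\qquad\text{for all odd }k\ge3.
\end{equation}
No uniformity in $k$ is assumed.

\begin{thm}\label{general}
Assume \eqref{C0} and \eqref{C1}. For almost every $\lambda\in\Lambda$ satisfying \eqref{C2} there is a subset $\Omega_\lambda$ of the gap adjacent to $\omega_*(\lambda)$, of density one at $\omega_*(\lambda)$, such that for every $\omega\in\Omega_\lambda$ equation \eqref{quasi} with coefficients $g_\lambda,h$ has a breather $w$ of period $2\pi/\omega$. If $\eps>0$ is defined by $\cosh\eps=|\Delta(\lambda,\omega)|$, then
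\[
\omega^2w(x,t)=\eps A\sech(\eps x)\phi(x)\sin(\omega t)+O\bigl(\eps^2\e^{-\eps|x|/2}\bigr)
\]
uniformly in $x,t$ and $\omega\in\Omega_\lambda$. Each piecewise derivative of the remainder satisfies a bound of the same form.
\end{thm}

\begin{rmk}
The sign change of $g$ is used in an essential way. It corresponds to waves which travel along the layers. We make no claim about standing waves, for which $g>0$, or about stability.
\end{rmk}

Equation \eqref{curl} is Maxwell's system without charges and currents for the material laws $\mathbf B=\mu_0\mathbf H$, $\mu_0\mathbf D=V\mathbf E+\Gamma|\mathbf E|^2\mathbf E$. Let $w(x,\tau)$ be a breather of \eqref{quasi} with $g=\kappa^2V-1$ and $h=\kappa^2\Gamma$. As in \cite{KR}, the fields
\[
\mathbf E=(0,w_\tau,0),\qquad \mathbf B=\kappa^{-1}(-w_x,0,w_\tau),\qquad (x,\tau)=(x_3,x_1-\kappa t),
\]
solve all four Maxwell equations. In the setting of Theorem~\ref{maxwell} the map $\kappa\mapsto a/b=(1-\kappa^2V_2)/(\kappa^2V_1-1)$ is a diffeomorphism onto $(0,\infty)$, and a positive factor in $h$ is removed by scaling $w$. So Theorem~\ref{maxwell} follows from Theorem~\ref{step} after a shift and a change of the unit of length. The band $n=1$ is that of the discrete solitons predicted by Christodoulides and Joseph \cite{CJ} and observed by Eisenberg et al.\ \cite{Eisenberg}. Higher bands give gap solitons. The usual theory of these waves discards the higher harmonics. For the resulting nonlinear Schr\"odinger equation, bifurcation from band edges is well understood, see Ilan and Weinstein \cite{IW}.

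For \eqref{quasi} itself, breathers were obtained in \cite{KR} and by Bruell, Idzik and Reichel \cite{BIR} when a coefficient contains a delta distribution. The closest earlier result is due to Ohrem and Reichel \cite{OR}, who allow bounded coefficients. They assume that $h$ is supported in a bounded interval and that $g\le0$ and $h<0$ there. The equation is then (degenerate) elliptic wherever it is nonlinear, and weak solutions are found by minimization. Retarded material laws are treated in \cite{OR2,Ohrem}. For periodic media with an extended instantaneous nonlinearity, Pelinovsky, Simpson and Weinstein \cite{PSW} give asymptotic and numerical evidence for polychromatic solitary waves at normal incidence. Breathers of \emph{semilinear} wave equations in specially tuned periodic media were found by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS}. From that paper we take the idea of placing the first harmonic at a band edge and all others in gaps.

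In our situation the nonlinearity changes the characteristics in every core. This causes a loss of derivatives and small divisors. Such difficulties have been overcome on compact spatial domains, for instance for water waves \cite{IPT} and recently for quasilinear Klein--Gordon equations \cite{Xue}. We follow the principle of \cite{IPT} of reducing the linearized operator to constant coefficients up to smoothing terms, and we exclude parameters along the iteration as in \cite{BB}. The circle map defined by reflected characteristics goes back to John \cite{John}. The new points are the following.
\begin{itemize}
\item Rays are totally reflected at the claddings. Hence each core has its own circle map and its own small divisors, and different cores interact only through smoothing terms.
\item The continuous spectrum is at distance of order $\eps^2$ from $0$. The resulting large inverse produces an error of order one, but this error is nilpotent.
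\item Infinitely many rotation numbers must be Diophantine simultaneously, and about $1/\eps$ cores carry the full amplitude. Each of these costs only $O(\eps^{3/2})$ in the measure of the parameter set.
\end{itemize}

Section~\ref{sec:first} treats the first harmonic and provides an approximate solution. Section~\ref{sec:core} analyzes high frequencies near one core, and Section~\ref{sec:inverse} inverts the linearized operator on the line. Theorem~\ref{general} is proved in Section~\ref{sec:NM}. The Appendix contains the proof of Theorem~\ref{step} and the version of the Arnold--Moser theorem which we use.

\section{The First Harmonic and an Approximate Solution}\label{sec:first}

Fix a compact interval $\Lambda_1\subset\Lambda$ and a compact set $\Lambda_0\subset\Lambda_1$ on which \eqref{C2} holds. Throughout, $\eps>0$ is small. Positive constants $c,C,C_s$ do not depend on $\lambda$, on $\eps$ or on the layer. For a function of $\lambda$ with values in a normed space, the superscript $\Lip$ denotes the supremum of the norm plus the Lipschitz constant, both taken over the set where the function is defined.

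By \eqref{C1} the function $\omega_*$ is smooth. The monodromy matrix at $\omega_*$ is not $\pm I$, because otherwise differentiating its determinant would give $\partial_\omega\Delta=0$. Hence $\phi$ is unique up to sign, is even or odd, and can be chosen smooth in $\lambda$. Differentiating its equation in $\lambda$ and testing with $\phi$ yields
\begin{equation}\label{monotone}
(\omega_*^2)'\int_0^1g_\lambda\phi^2=-\omega_*^2\int_0^1(\partial_\lambda g_\lambda)\phi^2>0,\qquad\text{so that }\omega_*'>0.
\end{equation}
Let $\iota=\Delta(\lambda,\omega_*)=\pm1$ and define $\omega=\omega(\lambda,\eps)$ near $\omega_*$ by $\Delta(\lambda,\omega)=\iota\cosh\eps$. This function is smooth and even in $\eps$, and
\begin{equation}\label{omega}
\omega=\omega_*+\frac{\eps^2}{2\Delta\,\partial_\omega\Delta}+O(\eps^4).
\end{equation}
Put $q=\omega^2g_\lambda$ and $q_*=\omega_*^2g_\lambda$. Writing the unknown in \eqref{quasi} as $\omega^{-2}w(x,\omega t)$, we have to solve
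\[
\cF(w):=-w_{xx}+qw_{tt}+h(w_t^3)_t=0\quad\text{on }\R\times\T,\qquad\T=\R/2\pi\Z.
\]
For integers $s\ge0$ let
\[
\|w\|_s=\sup_{j}\e^{\eps|x_j|/2}\|w\|_{H^s(I_j\times\T)}.
\]
These norms satisfy the usual interpolation and product inequalities, uniformly in $\eps$. Let $Y^s$ be the space of real functions with $\|w\|_s<\infty$ which have the parity of $\phi$ in $x$ and contain only the harmonics $\sin kt$ with odd $k$. Put $Y^\infty=\bigcap_sY^s$, and let $X^\infty\subset Y^\infty$ consist of the functions for which $w$ and $w_x$ have no jumps at the points $x_j$. Differential operators are applied layer by layer, so $\cF$ maps $X^\infty$ to $Y^\infty$. Its linear part acts on the $k$-th harmonic as $L_k=-\partial_x^2-k^2q$. Inverses of $L_k$ are always taken on the whole line.

For functions of $x$ let $\|v\|_*=\sup\e^{\eps|x|/2}|v(x)|$. Let $B^0$ be the space of functions with the parity of $\phi$, normed by $\|v\|_*$, and $B^1$ the space of even functions normed by $\|v\|_*+\eps^{-1}\|v'\|_*$. Set
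\[
U(x)=A\sech(\eps x)\phi(x).
\]
\emph{In this section all bounds include the Lipschitz constant with respect to $\lambda$.}

\begin{lemma}\label{first}
On $B^0$ the operators $\eps^2L_1^{-1}$ and $(1-\frac94\eps^2L_1^{-1}hU^2)^{-1}$ exist and are uniformly bounded. Moreover $U-\frac34\eps^2L_1^{-1}(hU^3)=O(\eps)$ in $B^0$.
\end{lemma}

\begin{proof}
For $\eps$ near $0$, including $\eps=0$, the eigenvalue $\iota\e^{-\eps}$ of the monodromy matrix has a one-dimensional eigenspace. So $L_1u=0$ has solutions $\e^{\mp\eps x}\phi^{\pm\eps}(x)$, where $\phi^\eps(x+1)=\iota\phi^\eps(x)$, $\phi^0=\phi$, and $\phi^\eps$ is smooth in $(\lambda,\eps)$. With their Wronskian $W$, the kernel of $L_1^{-1}$ is
\[
W^{-1}\e^{-\eps|x-y|}\phi^\eps(\max\{x,y\})\,\phi^{-\eps}(\min\{x,y\}).
\]
Apply it to the identity $L_1\phi=(\omega_*^2-\omega^2)g_\lambda\phi$. This gives $W=(\omega_*^2-\omega^2)(\frac2\eps\int_0^1g_\lambda\phi^2+O(1))$, and hence $W=2m_*\eps+O(\eps^2)$ by \eqref{omega}. Since $W$ is smooth in $(\lambda,\eps)$, we obtain on $B^0$
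\begin{equation}\label{green}
\eps^2L_1^{-1}=m_*^{-1}\phi\,\cK\,\phi+O(\eps),
\end{equation}
where $\cK=(1-\eps^{-2}\partial_x^2)^{-1}$ is convolution with $\frac\eps2\e^{-\eps|x|}$.

The operators $\cK$ and $\eps^{-1}\cK\partial_x$ are uniformly bounded from the norm $\|\cdot\|_*$ to the norm of $B^1$. Write $h\phi^4-\int_0^1h\phi^4=b'$ with periodic $b$, and use $b'v=(bv)'-bv'$. By \eqref{mA},
\begin{equation}\label{average}
\frac{3A^2}{4m_*}\cK\,h\phi^4=2\cK+O(\eps)\qquad\text{on }B^1.
\end{equation}
The function $S=\sech(\eps x)$ satisfies $S=2\cK S^3$. So \eqref{green} and \eqref{average} give the last assertion.

By \eqref{green} we also have $\frac94\eps^2L_1^{-1}hU^2=\phi T+O(\eps)$ with the bounded operator $T=\frac{9}{4m_*}\cK h\phi U^2\colon B^0\to B^1$. By \eqref{average}, $T\phi=6\cK S^2+O(\eps)$ on $B^1$. In the variable $\eps x$, the space $B^1$ and the compact operator $6\cK S^2$ do not depend on $\eps$ or $\lambda$. An element of the kernel of $1-6\cK S^2$ is a decaying solution of $-v''+v=6\sech^2v$. It is therefore a multiple of the odd function $\sech'$, and being even it vanishes. Thus $1-T\phi$ has a uniformly bounded inverse. The formula $(1-\phi T)^{-1}=1+\phi(1-T\phi)^{-1}T$ and a Neumann series complete the proof.
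\end{proof}

For fixed odd $k\ge3$, condition \eqref{C2} and compactness bound the kernel of $L_k^{-1}$ by $C_k\e^{-c_k|x-y|}$, for $\lambda\in\Lambda_0$ and small $\eps$. So $L_k^{-1}$ is uniformly bounded on $B^0$, and it is Lipschitz in $\lambda$ by the resolvent identity. Put $G_1=(L_1-\frac94\eps^2hU^2)^{-1}$. Lemma~\ref{first} and the differential equations on the layers give, for $s\ge1$,
\begin{equation}\label{low}
\|G_1v\|_{s+2}\le C_s\eps^{-2}\|v\|_s,\qquad\|L_k^{-1}v\|_{s+2}\le C_{s,k}\|v\|_s.
\end{equation}

\begin{lemma}\label{approx}
Fix an odd $K_0\ge3$. For small $\eps$ there is $w_0\colon\Lambda_0\to X^\infty$ such that, for all $s$,
\[
\|w_0-\eps U\sin t\|_s^\Lip\le C_s\eps^2,\qquad\|\cF(w_0)\|_s^\Lip\le C_s\eps^{K_0/2}.
\]
\end{lemma}

\begin{proof}
Take $w_0=\sum\eps^{(k+1)/2}U_k\sin kt$, summed over odd $k\le K_0$. A product $U_{k_1}U_{k_2}U_{k_3}$ contributes to the $k$-th harmonic only if $k_1+k_2+k_3\ge k$, and it carries the factor $\eps^{(k_1+k_2+k_3+3)/2}$. Hence the harmonics $k\le K_0$ of $\cF(w_0)$ vanish if
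\[
U_1=\eps^2L_1^{-1}\bigl(\tfrac34hU_1^3+\eps hQ_1\bigr),\qquad U_k=\eps L_k^{-1}(hQ_k)\quad(3\le k\le K_0),
\]
where the $Q_k$ are cubic forms in $(U_1,\dots,U_{K_0})$ with bounded coefficients. By Lemma~\ref{first}, the point $(U,0,\dots,0)$ solves this system up to $O(\eps)$, and the linearization there has a bounded inverse. The contraction principle, in the space of Lipschitz maps from $\Lambda_0$ to a product of copies of $B^0$, gives a solution at distance $O(\eps)$. On each layer $L_1U$ and its derivatives are $O(\eps\e^{-\eps|x|})$, so the differential equations extend the estimate to all $x$-derivatives. The remaining harmonics of $\cF(w_0)$ have $k>K_0$, and they are $O(\eps^{K_0/2})$ by the count above.
\end{proof}

\section{High Frequencies near a Single Core}\label{sec:core}

The linearization of $\cF$ at $w$ is
\[
\cL\psi=-\psi_{xx}+(p\psi_t)_t,\qquad p=q+3hw_t^2.
\]
In this section we work on one core, say $I_0$, and the two adjacent claddings. The coefficient $p$ is any real piecewise smooth function on $[x_{-1},x_2]\times\T$. No symmetry is imposed, and $\psi$ may be complex. We write $|\cdot|_s$ for unweighted $H^s$-norms, on these layers or on $\T$.

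We call $p$ \emph{admissible} if $|p-q_*(\lambda)|_{3\sigma}\le\delta$ for some $\lambda\in\Lambda_1$. The integer $\sigma$ will be increased, and $\delta>0$ decreased, finitely many times. Both are independent of $s$ and $\eps$. All constants may depend on two numbers $\gamma\in(0,1)$ and $k_0\in\N$, which are fixed from now on.

\subsection{The return map}
Let $P_\pm$ be the flow map from $x=x_0$ to $x=x_1$ of $dt/dx=\mp\sqrt{p(x,t)}$. A ray which crosses the core and comes back is described by
\[
P=P_+^{-1}\circ P_-.
\]
This is the lift of a circle diffeomorphism. Let $\alpha=\lim P^n(0)/n$ be its rotation number. For $p=q_*$ the map $P$ is the translation by $\alpha_*(\lambda)=2\omega_*(\lambda)\int_{I_0}\sqrt g$. For $\gamma'\in[\gamma,4\gamma]$ consider the condition
\begin{equation}\tag{D1}\label{D1}
|1-\e^{\ii k\alpha}|\ge\gamma'k^{-7}\qquad\text{for all }k\ge1.
\end{equation}
For the rest of this section $p$ is admissible and satisfies \eqref{D1}. By Lemma~\ref{circle} there is a unique circle diffeomorphism $\theta$ with
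\[
\theta\circ P=\theta+\alpha,\qquad\theta(0)=0,\qquad\tfrac12\le\theta'\le2.
\]

A function or number $a=a[p]$ is called \emph{tame} if for every $s$
\begin{equation}\label{tame}
|a[p]|_s\le C_s|p|_{s+\sigma},\qquad|a[p]-a[\tilde p]|_s\le C_s'|p-\tilde p|_{s+\sigma},
\end{equation}
where $C_s'$ may depend on a bound for $|p|_{s+\sigma}+|\tilde p|_{s+\sigma}$. Note that $|p|_0\ge c$. For lifts and phases the definition is applied after subtracting $t$. By the standard product and composition estimates \cite[Part II]{Hamilton}, tameness is preserved by sums, products, derivatives, traces and Taylor remainders, by smooth functions on compact subsets of their domains, by composition and inversion of diffeomorphisms with derivative bounded below, and by solving ordinary differential equations across a layer. In particular $P_\pm$ and $P$ are tame.

A linear operator $T=T[p]$ has \emph{order $d$} if
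\[
|Tz|_s\le C_s\bigl(|z|_{s+d}+|p|_{s+\sigma}|z|_\sigma\bigr)\qquad\text{for all }s\ge\sigma.
\]
Orders add under composition, after an increase of $\sigma$. Multiplication by a tame function and composition with a tame diffeomorphism have order $0$.

\begin{lemma}\label{cohom}
$\theta$ and $\alpha$ are tame. For a tame function $b$ on $\T$ there are a unique smooth function $v$ and a unique number $\langle b\rangle$ with
\[
v\circ P-v=b-\langle b\rangle,\qquad v(0)=0,
\]
and both are tame.
\end{lemma}

\begin{proof}
Lemma~\ref{circle} gives the first bound in \eqref{tame} for $\theta$. In the variable $\theta$ the equation has constant coefficients, and by \eqref{D1} it is solved by Fourier series with a loss of seven derivatives. This gives the first bound for $v$ and $\langle b\rangle$. For two coefficients $p,\tilde p$ we have
\[
(\tilde v-v)\circ P-(\tilde v-v)=(\tilde b-b)+(\tilde v\circ P-\tilde v\circ\tilde P)-(\langle\tilde b\rangle-\langle b\rangle).
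\]
Solving this equation in the same way gives the second bound. The choice $b=\id-P$ yields $v=\theta-\id$ and $\langle b\rangle=-\alpha$.
\end{proof}

\subsection{Reflected and evanescent waves}
Let $M=13$ and $\nabla=(\partial_t,\partial_x)$.

\begin{lemma}\label{WKB}
There are tame numbers $\varrho_0,\dots,\varrho_M$ and, for $k\ge1$, functions
\[
E_k^\bullet=\e^{\ii k\xi^\bullet}\sum_{m=0}^M(\ii k)^{-m}a_m^\bullet,\qquad\bullet\in\{+,-,<,>\},
\]
with tame phases and amplitudes independent of $k$, which have the following properties.
\begin{itemize}
\item[(i)] $E_k^\pm$ are defined on the core. The phases $\xi^\pm$ are real, $\xi_x^\pm=\pm\sqrt p\,\xi_t^\pm$, $\xi_t^\pm\ge c$ and $|a_0^\pm|\ge c$.
\item[(ii)] $E_k^<$ and $E_k^>$ are defined on the left and right cladding and vanish near $x_{-1}$ and $x_2$, respectively.
\item[(iii)] $|E_k^\bullet|_s\le C_s(k^s+|p|_{s+\sigma})$.
\item[(iv)] Put $\mu_k=\e^{\ii k\alpha}\sum_{m=0}^M(\ii k)^{-m}\varrho_m$. Then the $H^s$-norms of
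\[
\cL E_k^\bullet,\qquad\nabla(E_k^++E_k^--E_k^<)\big|_{x=x_0},\qquad\nabla(E_k^++\mu_kE_k^--E_k^>)\big|_{x=x_1}
\]
are at most $C_sk^{-M}(k^s+|p|_{s+\sigma})$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{gather*}
\e^{-\ii k\xi}\cL(a\e^{\ii k\xi})=(\ii k)^2(p\xi_t^2-\xi_x^2)a+\ii k\,\mathcal T_\xi a+\cL a,\\
\mathcal T_\xi a=2p\xi_ta_t-2\xi_xa_x+(\cL\xi)a.
\end{gather*}
So we solve the eikonal equation $\xi_x^2=p\xi_t^2$ and the transport equations $\mathcal T_\xi a_m=-\cL a_{m-1}$, where $a_{-1}=0$.

\emph{Step 1: Phases.} In the core solve $\xi_x^\pm=\pm\sqrt p\,\xi_t^\pm$ with $\xi^\pm(x_0,\cdot)=\theta$. Then $\xi^\pm(x_1,\cdot)=\theta\circ P_\pm^{-1}$, and therefore $\xi^+=\xi^-+\alpha$ at $x_1$. In the claddings solve
\[
\xi_x^<=-\ii\sqrt{-p}\,\xi_t^<,\quad\xi^<(x_0,\cdot)=\theta,\qquad\xi_x^>=\ii\sqrt{-p}\,\xi_t^>,\quad\xi^>(x_1,\cdot)=\xi^+(x_1,\cdot)
\]
as formal power series in $y=x-x_0$ and $y=x-x_1$. Since $|\xi_x^\bullet|\ge c$ at the interface, each $a_m^\bullet$ is determined by $a_{m-1}^\bullet$ and its own values on the interface. In the claddings this is again meant as a formal series. In the core, integration along characteristics gives
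\begin{equation}\label{transport}
a_m^\pm(x_1,P_\pm(t))=\tau_\pm(t)\,a_m^\pm(x_0,t)+\cdots
\end{equation}
with real tame $\tau_\pm\ge c$. Here and below, dots denote tame terms which are determined by quantities of index less than $m$ and are absent for $m=0$.

\emph{Step 2: Matching.} At each interface the three terms to be matched in (iv) have the same phase. We equate powers of $k$ in their values and in their $x$-derivatives. The values give the interface data of the cladding amplitudes,
\[
a_m^<=a_m^++a_m^-\ \text{ at }x_0,\qquad a_m^>=a_m^++\sum_{j=0}^m\varrho_ja_{m-j}^-\ \text{ at }x_1.
\]
At $x_i$ let $n_i$ be the trace of $\sqrt p$ from the core and $n_i'$ the trace of $\sqrt{-p}$ from the cladding. Put
\[
R_i=\frac{n_i+\ii n_i'}{n_i-\ii n_i'}=\exp\bigl(2\ii\arctan(n_i'/n_i)\bigr).
\]
The $x$-derivatives match if
\begin{equation}\label{reflect}
a_m^-=R_0a_m^++\cdots\ \text{ at }x_0,\qquad a_m^+=R_1\sum_{j=0}^m\varrho_ja_{m-j}^-+\cdots\ \text{ at }x_1.
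\end{equation}
Let $u_m=a_m^+(x_0,\cdot)$. The first equation in \eqref{reflect} defines $a_m^-(x_0,\cdot)$. Because $R_0,R_1,\tau_\pm$ have periodic tame logarithms, there is a tame $b$ with
\[
\e^b=R_0\,(R_1\circ P_-)\,\tau_-/(\tau_+\circ P).
\]
Evaluate the second equation at $P_-(t)=P_+(P(t))$ and use \eqref{transport}. It becomes
\[
u_0\circ P=\varrho_0\e^bu_0,\qquad u_m\circ P=\e^b(\varrho_0u_m+\varrho_mu_0)+\cdots\quad(m\ge1).
\]
With $v$ from Lemma~\ref{cohom}, the equation for $m=0$ is solved by $u_0=\e^v$ and $\varrho_0=\e^{-\langle b\rangle}$. For $m\ge1$, division by $u_0\circ P$ gives
\[
(u_m/u_0)\circ P-u_m/u_0=\varrho_m/\varrho_0+\cdots,
\]
and Lemma~\ref{cohom} provides tame $u_m$ and $\varrho_m$.

\emph{Step 3: Estimates.} Truncate all formal series at degree $M+3$. The eikonal and transport equations in the claddings then hold up to $O(y^{M+2})$. Multiply the cladding amplitudes by a fixed cutoff $\chi(x)$ which equals $1$ near the interface, vanishes near the other end of the cladding, and is supported where $\operatorname{Im}\xi\ge c|y|$. Each expression in (iv) is now a finite sum of terms $k^{-m}y^Nb\,\e^{\ii k\xi}$ with tame $b$ and $m+N\ge M$. Here $N=0$ in the core and on the interfaces.

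Let $s\ge1$ and $\Theta=1+\|b\|_{C^s}+\|\nabla\xi\|_{C^s}$. A derivative of $y^Nb\,\e^{\ii k\xi}$ of order at most $s$ is a linear combination of terms
\[
y^{N-i}\,k^l\,\partial^jb\,\partial^{s_1}\xi\cdots\partial^{s_l}\xi\;\e^{\ii k\xi},\qquad i\le N,\quad s_1,\dots,s_l\ge1,\quad i+j+s_1+\dots+s_l\le s.
\]
We have $|y^{N-i}\e^{\ii k\xi}|\le Ck^{i-N}$, and $b$ and $\nabla\xi$ are bounded. By interpolation such a term is at most
\[
C_sk^{-N}k^{i+l}\Theta^{1-(i+l)/s}\le C_sk^{-N}(k^s+\Theta).
\]
This proves (iii) and (iv).
\end{proof}

\begin{defn}
An admissible $p$ is $\gamma'$-nonresonant if it satisfies \eqref{D1} and
\begin{equation}\tag{D2}\label{D2}
|1-\mu_k|\ge\gamma'k^{-7}\qquad\text{for all }k\ge k_0.
\end{equation}
\end{defn}

\subsection{Prescribed jumps}
Let $J\psi\in C^\infty(\T)^4$ collect the jumps of $\psi$ and $\psi_x$ at $x_0$ and $x_1$, each taken as core value minus cladding value. Functions of the form $\chi(x)(z_0(t)+(x-x_i)z_1(t))$ on the claddings define a right inverse $H_0$ of $J$. It has order $0$, and $\cL H_0$ has order $2$. We need a right inverse whose error is smoothing.

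\begin{prop}\label{jumps}
If $p$ is $\gamma$-nonresonant, there is an operator $H$ of order $8$ such that $JH=1$, the operator $\cL H$ has order $-3$, and all functions in the range of $H$ vanish near $x_{-1}$ and $x_2$.
\end{prop}

\begin{proof}
Put $E_{-k}^\bullet=\overline{E_k^\bullet}$ and $\mu_{-k}=\overline{\mu_k}$. All sums run over $|k|\ge k_0$, and $\Pi_\pm$ is the projection onto the Fourier modes with $\pm k\ge k_0$.

\emph{Step 1: The waves $E_k^\pm$ produce arbitrary Cauchy data up to smoothing.} For $i=0,1$ and functions $z^\pm$ on $\T$ let
\[
T_i(z^+,z^-)=\sum_k\bigl(\hat z_k^+\nabla E_k^++\hat z_k^-\nabla E_k^-\bigr)\big|_{x=x_i}.
\]
This is a finite sum of products of Fourier multipliers, compositions and multiplications. Up to an operator of order $0$ it equals
\[
\sum_\pm\nabla\xi^\pm\,\bigl((b^\pm\Pi_++\overline{b^\pm}\,\Pi_-)\partial_tz^\pm\bigr)\circ\xi^\pm,\qquad b^\pm=a_0^\pm\circ(\xi^\pm)^{-1},
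\]
where all functions are restricted to $x=x_i$. The vectors $\nabla\xi^\pm=\xi_t^\pm(1,\pm\sqrt p)$ are uniformly independent.

For tame $b$ the commutators $[\Pi_\pm,b]$ have order $-1$. Indeed, their Fourier matrices have entries $0$ or $\pm\hat b_{k-l}$, and the entry vanishes unless $|k|\le|k-l|+k_0$. The finite rank operator $1-\Pi_+-\Pi_-$ also has order $-1$. So if $|b|\ge c$, then $b^{-1}\Pi_++\bar b^{-1}\Pi_-$ is a right inverse of $b\Pi_++\bar b\Pi_-$ up to order $-1$. It follows that $T_iS_i'=1-Z_i$ for some $S_i'$ and $Z_i$ of order $-1$. Then $S_i=S_i'(1+Z_i+\dots+Z_i^{M-1})$ has order $-1$, and $T_iS_i-1=-Z_i^M$ has order $-M$.

\emph{Step 2: Solving mode by mode.} Let $\zeta\in C^\infty(\T)^4$ be the prescribed jumps. Apply $S_i$ to the corresponding jump of the gradient at $x_i$. The result depends on $\zeta$ through an operator of order $0$. Call its Fourier coefficients $c_{i,k}^\pm$. Define $\psi$ on the three layers, from left to right, by
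\[
\sum_kv_k^<E_k^<,\qquad\sum_k(v_k^+E_k^++v_k^-E_k^-),\qquad\sum_kv_k^>E_k^>,
\]
where
\[
v_k^\pm-v_k^<=c_{0,k}^\pm,\qquad v_k^+-v_k^>=c_{1,k}^+,\qquad v_k^--\mu_kv_k^>=c_{1,k}^-.
\]
These four equations reduce to $(1-\mu_k)v_k^>=c_{0,k}^+-c_{1,k}^+-c_{0,k}^-+c_{1,k}^-$. By \eqref{D2} they have a solution with $|v_k^\bullet|\le C|k|^7\max_{i,\pm}|c_{i,k}^\pm|$.

By Lemma~\ref{WKB} and the Cauchy--Schwarz inequality, $\zeta\mapsto\psi$ has order $8$ and $\zeta\mapsto\cL\psi$ has order $8-M$. By Lemma~\ref{WKB}(iv) and Step~1, the jumps of $\nabla\psi$ have the prescribed values up to order $8-M$. The mean values of the jumps of $\psi$ are bounded by $C|\zeta|_\sigma$. Hence $\zeta\mapsto\zeta-J\psi$ has order $8-M$. Finally set $H\zeta=\psi+H_0(\zeta-J\psi)$. Then $JH=1$, and $\cL H$ has order $10-M=-3$.
\end{proof}

\begin{lemma}\label{layers}
The equation $\cL\psi=F$ has a unique smooth solution on the core with $\psi=\psi_x=0$ at $x_0$, and a unique smooth solution on each cladding with $\psi=0$ at both ends. The maps $F\mapsto\psi$ have order $0$.
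\end{lemma}

\begin{proof}
The first problem is a strictly hyperbolic Cauchy problem with evolution variable $x$. The second is a coercive Dirichlet problem. In both cases the solution is smooth, and the energy estimate gives $|\psi|_1\le C|F|_0$. Apply the energy estimate to
\[
\cL\partial_t^{s-1}\psi=\partial_t^{s-1}F-\partial_t\bigl([\partial_t^{s-1},p]\psi_t\bigr).
\]
The term $p_t\partial_t^s\psi$ is handled by Gronwall's inequality in the core and by integration by parts in the cladding. With the product estimate we get
\[
|\nabla\partial_t^{s-1}\psi|_0\le C_s\bigl(|F|_s+|\psi|_{s-1}+|p|_{s+2}|\psi|_1\bigr).
\]
The equation $\psi_{xx}=(p\psi_t)_t-F$ gives the same bound for the other derivatives of order $s$, by induction on the number of $x$-derivatives. The term $|\psi|_{s-1}$ is absorbed by interpolation.
\end{proof}

\section{Inversion of the Linearized Operator}\label{sec:inverse}

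Up to translation there are finitely many cores. So Section~\ref{sec:core} applies to all of them with the same constants. Put $r=4\sigma+26$.

\begin{prop}\label{inverse}
Let $\eps$ be small, $\cA\subset\Lambda_0$, and let $w\colon\cA\to X^\infty$ satisfy $\|w-\eps U\sin t\|_r^\Lip\le\eps^{3/2}$. Suppose that $p=q+3hw_t^2$ is $\gamma$-nonresonant at every core, for every $\lambda\in\cA$. Then $\cL\colon X^\infty\to Y^\infty$ is bijective, and for all $s\ge0$
\begin{equation}\label{tameinv}
\|\cL^{-1}F\|_s^\Lip\le C_s\eps^{-8}\bigl(\|F\|_{s+r}^\Lip+\|w\|_{s+r}^\Lip\|F\|_r^\Lip\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: An inverse up to smoothing.} Given $F\in Y^\infty$, solve $\cL\psi=F$ on every layer by Lemma~\ref{layers}. For each core subtract $HJ\psi$, with $H$ from Proposition~\ref{jumps}. Every interface belongs to exactly one core, so the result has no jumps. Then take the real part and average over the symmetries which define $Y^\infty$. These operations commute with $\cL$. The trace map $J$ has order $2$. We obtain an operator $\cG_\infty\colon Y^\infty\to X^\infty$ with $\cL\cG_\infty=1+\cR$ and, for $s\ge s_0:=\sigma+1$,
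\begin{equation}\label{param}
\begin{aligned}
\|\cG_\infty F\|_s&\le C_s\bigl(\|F\|_{s+10}+\|w\|_{s+\sigma+1}\|F\|_\sigma\bigr),\\
\|\cR F\|_s&\le C_s\bigl(\|F\|_{s-1}+\|w\|_{s+\sigma+1}\|F\|_\sigma\bigr).
\end{aligned}
\end{equation}
The weights cause no difficulty, since the values on one layer depend only on the data on a bounded number of neighboring layers. By density on each layer, $\cR$ extends to $Y^{s-1}$ with the same bound.

\emph{Step 2: An exact inverse.} Let $K\ge3$ be an integer to be chosen. For $y=\sum y_k\sin kt$ let $\Pi_{>K}y$ be the part with $k>K$, and put
\[
\cG'y=(G_1y_1)\sin t,\qquad\cG''y=\sum_{3\le k\le K}(L_k^{-1}y_k)\sin kt,\qquad\cG=\cG'+\cG''+\cG_\infty\Pi_{>K}.
\]
Let $f=3hw_t^2$ and $f_0=3\eps^2hU^2\cos^2t$. Since $(\cos^3t)'=-\frac34(\sin t+\sin3t)$, we find $\cL\cG=1+\cN+\cE$ with
\[
\cN y=-\tfrac94\eps^2hU^2(G_1y_1)\sin3t,\qquad
\cE=\partial_t(f-f_0)\partial_t\cG'+\partial_tf\partial_t\cG''+\cR\Pi_{>K}.
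\]
By \eqref{low}, $\cN$ is bounded on $Y^{s_0}$ independently of $\eps$ and $K$. It is not small, but $\cN^2=0$, so $(1+\cN)^{-1}=1-\cN$. Moreover
\[
\|f\|_{r-1}\le C\eps^2,\qquad\|f-f_0\|_{r-1}\le C\eps^{5/2},\qquad\|\Pi_{>K}y\|_{s_0-1}\le CK^{-1}\|y\|_{s_0}.
\]
By \eqref{low} and \eqref{param}, the norm of $\cE$ on $Y^{s_0}$ is at most $C\eps^{1/2}+C_K\eps^2+C/K$. We fix $K$ large and then take $\eps$ small. Then $1+\cN+\cE$ has a uniformly bounded inverse on $Y^{s_0}$.

Let $F\in Y^\infty$ and $y=(1+\cN+\cE)^{-1}F$. By \eqref{low} and \eqref{param}, the operator $\cN+\cE$ gains one derivative:
\[
\|(\cN+\cE)y\|_s\le C_s\bigl(\|y\|_{s-1}+\eps^{-2}(1+\|w\|_{s+\sigma+1})\|y\|_{s_0}\bigr),\qquad s>s_0.
\]
Hence $y\in Y^\infty$. Absorbing $\|y\|_{s-1}$ by interpolation gives $\|y\|_s\le C_s\eps^{-2}(\|F\|_s+\|w\|_{s+\sigma+1}\|F\|_{s_0})$. So $\psi=\cG y\in X^\infty$ solves $\cL\psi=F$, and with $r_0=2\sigma+12$
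\begin{equation}\label{supinv}
\|\psi\|_s\le C_s\eps^{-4}\bigl(\|F\|_{s+r_0}+\|w\|_{s+r_0}\|F\|_{r_0}\bigr),\qquad s\ge0.
\end{equation}

\emph{Step 3: Uniqueness and dependence on $\lambda$.} On $X^\infty$ the operator $\cL$ is symmetric for the scalar product of $L^2(\R\times\T)$. If $\cL\psi=0$, solve $\cL\varphi=\psi$. Then $\int\psi^2=\int\varphi\,\cL\psi=0$, so $\cL$ is injective. For two parameters $\lambda,\tilde\lambda$ we have $\tilde\cL(\tilde\psi-\psi)=\tilde F-F-(\tilde\cL-\cL)\psi$, and for $s\ge1$
\[
\|(\tilde\cL-\cL)\psi\|_s\le C_s|\tilde\lambda-\lambda|\bigl(\|\psi\|_{s+2}+\|w\|_{s+2}^\Lip\|\psi\|_3\bigr).
\]
Applying \eqref{supinv} twice gives \eqref{tameinv}, since $r=2r_0+2$.
\end{proof}

\section{Nash--Moser Iteration and Proof of Theorem~\ref{general}}\label{sec:NM}

We first estimate the set of resonant parameters for one core. For sets not known to be measurable, measure means outer measure.

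\begin{lemma}\label{measure}
Let $\cA\subset\Lambda_1$, let $p=p(\lambda)$, $\lambda\in\cA$, satisfy $|p-q_*|_{3\sigma}^\Lip\le\delta$, and let $\gamma'\in[\gamma,4\gamma]$.
\begin{itemize}
\item[(i)] The set of $\lambda$ for which $k$ is the first index violating \eqref{D1} has measure at most $Ck^{-7}$.
\item[(ii)] The set of $\lambda$ for which \eqref{D1} holds and $|1-\mu_k|<\gamma'k^{-7}$ has measure at most $Ck^{-7}$.
\item[(iii)] Let $\gamma'<\gamma''\le4\gamma$. Suppose that for each $\lambda\in\cA$ there is a $\gamma''$-nonresonant $\tilde p$ with $|p-\tilde p|_\sigma\le\eta$. Then $p$ is $\gamma'$-nonresonant outside a set of measure at most $C(\eta/(\gamma''-\gamma'))^{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two comparison facts. First, let $\lambda<\lambda'$ be in $\cA$. For small $\delta$, \eqref{monotone} gives $p(\lambda')-p(\lambda)\ge c(\lambda'-\lambda)$ on the core. Comparing the characteristics on both legs of the round trip yields
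\begin{equation}\label{twist}
P_{\lambda'}\ge P_\lambda+c(\lambda'-\lambda).
\end{equation}
Second, let $Q_1,Q_2$ be lifts of circle diffeomorphisms with rotation numbers $\alpha_1,\alpha_2$, and let $\theta\circ Q_1=\theta+\alpha_1$ with $\frac12\le\theta'\le2$. Then $\alpha_2-\alpha_1$ is the average of $\theta\circ Q_2-\theta\circ Q_1$ along an orbit of $Q_2$. Therefore
\begin{equation}\label{compare}
\tfrac12\min|Q_2-Q_1|\le|\alpha_2-\alpha_1|\le2\max|Q_2-Q_1|.
\end{equation}
In (i) and (ii) we may assume that $k$ is large.

(i) On the set in question, $\alpha(\lambda)$ is within $Ck^{-8}$ of one of $O(k)$ points $2\pi l/k$. Let $\lambda<\lambda'$ belong to the same $l$. Every $\alpha_1$ with $|\alpha_1-\alpha(\lambda)|\le\frac\gamma2k^{-8}$ satisfies
\begin{equation}\label{weakD}
|1-\e^{\ii j\alpha_1}|\ge\tfrac\gamma2j^{-10}
\end{equation}
for $1\le j<k$. The indices $j\ge k$ exclude a set of such $\alpha_1$ of measure at most $C\gamma k^{-9}$. So we can choose $\alpha_1$ satisfying \eqref{weakD} for all $j\ge1$. By continuity of the rotation number there is a constant $\tau=O(\delta+k^{-8})$ such that $Q_1=P_\lambda+\tau$ has rotation number $\alpha_1$. Lemma~\ref{circle} applies to $Q_1$. Now \eqref{compare} with $Q_2=P_\lambda$ gives $|\tau|\le Ck^{-8}$. Then \eqref{compare} with $Q_2=P_{\lambda'}$ and \eqref{twist} give $\lambda'-\lambda\le Ck^{-8}$. Summing over $l$ proves (i).

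(ii) On the set where \eqref{D1} holds, $\alpha$ is bi-Lipschitz by \eqref{twist} and \eqref{compare}. On the same set $\e^{-\ii k\alpha}\mu_k$ is Lipschitz uniformly in $k$, because the $\varrho_m$ are tame. If $\lambda,\lambda'$ both lie in the set considered in (ii) and $|\lambda-\lambda'|\le c/k$, it follows that
\[
ck|\lambda-\lambda'|\le|\e^{-\ii k\alpha(\lambda)}-\e^{-\ii k\alpha(\lambda')}|\le2\gamma'k^{-7}+C|\lambda-\lambda'|.
\]
So $|\lambda-\lambda'|\le Ck^{-8}$. Cover $\Lambda_1$ by $O(k)$ intervals of length $c/k$ to conclude.

(iii) By \eqref{compare} we have $|\alpha[p]-\alpha[\tilde p]|\le C\eta$. If $p$ satisfies \eqref{D1}, then also $|\mu_k[p]-\mu_k[\tilde p]|\le Ck\eta$. So a violation at the index $k$ requires $k^8\ge c(\gamma''-\gamma')/\eta$. Sum (i) and (ii) over these $k$.
\end{proof}

\begin{prop}\label{NM}
Suppose that $q_*(\lambda)$ is $4\gamma$-nonresonant at every core for all $\lambda\in\Lambda_0$. Then for each small $\eps$ and all $\lambda\in\Lambda_0$ outside a set of measure at most $C\eps^{1/2}$ there is $w\in X^\infty$ with
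\begin{equation}\label{solution}
\cF(w)=0,\qquad\|w-\eps U\sin t\|_s\le C_s\eps^2\quad\text{for all }s.
\end{equation}
\end{prop}

\begin{proof}
In this proof $\|\cdot\|_s$ stands for $\|\cdot\|_s^\Lip$.

\emph{Step 1: The scheme.} On each layer apply a standard smoothing operator with frequency cutoff $N$. Remove the resulting jumps with $H_0$, and symmetrize. The removal costs two derivatives and leaves functions without jumps unchanged. So we get operators $S_N\colon X^\infty\to X^\infty$, independent of $\lambda$, with
\[
\|S_N\psi\|_{s'}\le CN^{s'-s+2}\|\psi\|_s,\qquad\|(1-S_N)\psi\|_s\le CN^{s-s'+2}\|\psi\|_{s'}\qquad(s'\ge s+2),
\]
where $C$ depends on $s,s'$. Put
\[
\nu=r+12,\qquad N_n=\eps^{-(3/2)^n},\qquad\gamma_n=(1+2^{-n})\gamma.
\]
Take $w_0$ from Lemma~\ref{approx} with $K_0=12\nu+1$, and let $\cA_{-1}=\Lambda_0$. Given $w_n$ on $\cA_{n-1}$, let $\cA_n\subset\cA_{n-1}$ be the set where $p_n=q+3h(\partial_tw_n)^2$ is $\gamma_n$-nonresonant at every core. On $\cA_n$ define
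\[
\psi_n=\cF'(w_n)^{-1}\cF(w_n),\qquad w_{n+1}=w_n-S_{N_n}\psi_n.
\]

\emph{Step 2: Convergence.} We show by induction that
\begin{equation}\label{induction}
\|\cF(w_n)\|_r\le N_n^{-6\nu},\qquad\|w_n\|_{15\nu}\le N_n^{3\nu},\qquad\|w_n-\eps U\sin t\|_{r+2}\le\eps^{3/2}.
\end{equation}
This holds for $n=0$. If it holds up to $n$, then Proposition~\ref{inverse} applies. Since $\eps^{-1}\le N_n$ and $\|\cF(w_n)\|_{s-2}\le C_s\|w_n\|_s$, it gives
\[
\|\psi_n\|_0\le CN_n^{8-6\nu},\qquad\|\psi_n\|_{s-r-2}\le C_sN_n^8\|w_n\|_s\quad(s\ge r+2).
\]
Therefore
\begin{equation}\label{steps}
\|w_{n+1}-w_n\|_{r+2}\le CN_n^{-5\nu},\qquad\|w_{n+1}-w_n\|_s\le C_sN_n^\nu\|w_n\|_s.
\end{equation}
For small $\eps$ this implies the last two inequalities of \eqref{induction} for $n+1$. By Taylor's formula,
\begin{align*}
\|\cF(w_{n+1})\|_r&\le C\|(1-S_{N_n})\psi_n\|_{r+2}+C\|w_{n+1}-w_n\|_{r+2}^2\\
&\le CN_n^{2\nu-15\nu}\|w_n\|_{15\nu}+CN_n^{-10\nu}\le N_n^{-9\nu}=N_{n+1}^{-6\nu}.
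\end{align*}
This closes the induction.

Let $s\ge r+2$ be arbitrary. By \eqref{steps}, the numbers $b_n=N_n^{-3\nu}\|w_n\|_{2s}$ satisfy $b_{n+1}\le C_sN_n^{-\nu/2}b_n$. They are therefore bounded by a constant depending only on $s$, and $\|w_{n+1}-w_n\|_{2s}\le C_sN_n^{4\nu}$. Interpolation with the first bound in \eqref{steps} gives $\|w_{n+1}-w_n\|_s\le C_sN_n^{-\nu/2}$. Hence on $\bigcap_n\cA_n$ the sequence converges in every norm, and its limit satisfies \eqref{solution}.

\emph{Step 3: The excluded parameters.} We apply Lemma~\ref{measure}(iii) repeatedly. The Lipschitz hypothesis holds for $q$ and all $p_n$ by \eqref{omega} and \eqref{induction}. First compare $q$ with $q_*$. By periodicity only finitely many cores need to be considered, so $q$ is $3\gamma$-nonresonant at all cores outside a set of measure $C\eps^{3/2}$. Next, near the core $I_j$,
\[
|p_0-q|_\sigma\le C\eps^2\e^{-\eps|x_j|},\qquad|p_{n+1}-p_n|_\sigma\le CN_n^{-5\nu}\e^{-\eps|x_j|}.
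\]
Since $\sum_j\e^{-3\eps|x_j|/4}\le C/\eps$, the measure of $\Lambda_0\setminus\bigcap_n\cA_n$ is at most
\[
C\eps^{3/2}+\frac C\eps\Bigl(\eps^{3/2}+\sum_{n\ge0}\bigl(2^nN_n^{-5\nu}\bigr)^{3/4}\Bigr)\le C\eps^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By \eqref{monotone} each of the finitely many functions $\alpha_*$ has positive derivative. So for almost every $\lambda\in\Lambda_1$ the coefficient $q_*$ satisfies \eqref{D1} at all cores with $\gamma'=4\gamma$, for some rational $\gamma\in(0,1)$. By Lemma~\ref{measure}(ii) and the Borel--Cantelli lemma, for almost every such $\lambda$ it also satisfies \eqref{D2} for some $k_0$. For fixed $\gamma,k_0$ these conditions define a closed set, and \eqref{C2} defines a Borel set. By inner regularity, almost all $\lambda\in\Lambda$ with \eqref{C2} are covered by countably many compact sets $\Lambda_0$ to which Proposition~\ref{NM} applies. Fix one of them.

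The set of $(\lambda,\eps)\in\Lambda_0\times(0,\eps_0]$ for which \eqref{solution} has a solution, with the constants $C_s$ of Proposition~\ref{NM}, is relatively closed. This follows from the Arzel\`a--Ascoli theorem on each layer. Let $e(\lambda,\eta)$ be the measure of the set of $\eps\in(0,\eta)$ for which there is no such solution. By Proposition~\ref{NM} and Fubini's theorem,
\[
\int_{\Lambda_0}2^ie(\lambda,2^{-i})\,d\lambda\le C2^{-i/2}
\]
for large $i$. Summing over $i$ shows that $e(\lambda,\eta)=o(\eta)$ for almost every $\lambda\in\Lambda_0$. By \eqref{omega}, the map $\eps\mapsto\omega$ sends $(0,\eta)$ onto an interval of length comparable to $\eta^2$, and its derivative there is $O(\eta)$. So the missing frequencies in this interval have measure $o(\eta^2)$. This proves the density statement. The remaining assertions follow from \eqref{solution} and the Sobolev embedding. In particular $w\neq0$ for small $\eps$.
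\end{proof}

\section{Appendix}

\subsection{Details on periodic step potentials}

\begin{proof}[Proof of Theorem~\ref{step}]
Writing the unknown as $b\,w(x,t/\sqrt b)$, we reduce to $b=1$ and $a=\lambda$. Then \eqref{C0} holds. Put $\sqrt\lambda=\cot(\beta/2)$ with $\beta\in(0,\pi)$, and $y=\omega\sqrt\lambda(1-\ell)$. Multiplying the transfer matrices of the two layers gives $\Delta=\cosh y\cos\omega\ell+\cot\beta\sinh y\sin\omega\ell$, that is,
\begin{equation}\label{disc}
\sin(\omega\ell+\beta)=2\e^{-y}\Delta\sin\beta+\e^{-2y}\sin(\omega\ell-\beta).
\end{equation}
We let $\beta\in(0,B)$ and treat two regimes together: (a) $B<\pi$ is fixed and $n\to\infty$; (b) $n$ is fixed and $B\to0$. Constants may depend on the fixed quantity.

\emph{Condition \eqref{C1}.} In the window $|\omega\ell+\beta-n\pi|\le\pi/4$ we have $y\ge cn/\beta$ and $|y_\omega|+|y_\beta|\le C(n/\beta)^2$. If $\Delta$ is replaced by $\pm1$, the right side of \eqref{disc} and its first derivatives are therefore $O(\e^{-cn/B})$. So each of the equations $\Delta=\pm1$ has exactly one solution $\omega_*$ in the window, and
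\begin{equation}\label{edge}
\omega_*\ell=n\pi-\beta+O(\e^{-cn/B})\qquad\text{in }C^1\text{ with respect to }\beta.
\end{equation}
Differentiating \eqref{disc} shows that $\partial_\omega\Delta$ is nonzero with sign $(-1)^n$ at both solutions. Thus $\Delta\,\partial_\omega\Delta$ is positive at one of them and negative at the other.

In the core, $\phi$ is a sinusoid of frequency $\omega_*$. Rescale it to amplitude one. Then the integral of $\phi^4$ over the core is at least $c$. In the cladding the maximum principle gives $|\phi|\le2\e^{-\omega_*\sqrt\lambda\,d(x)}$, where $d(x)$ is the distance to the cores. So the integral of $\phi^4$ over the cladding is positive and $O(B/n)$. Hence $\int_0^1h\phi^4$ has the sign of $h_1$ if $h_1\neq0$, and the sign of $h_2$ otherwise. One of the two edges therefore satisfies \eqref{C1} for all $\beta\in(0,B)$. We call it $\omega_n$.

\emph{Condition \eqref{C2}.} Let $k\ge3$. If $|\Delta(\lambda,k\omega_n)|\le1$, then \eqref{disc} gives
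\[
|\sin(k\omega_n\ell+\beta)|\le3\e^{-ckn/B}.
\]
By \eqref{edge}, the $\beta$-derivative of $k\omega_n\ell+\beta$ lies between $-2k$ and $-k/2$. So this inequality holds only on a set of $\beta$ of measure at most $C\e^{-ckn/B}$. Summing over $k$, we see that \eqref{C2} fails on a subset of $(0,B)$ of measure at most $C\e^{-cn/B}$.

In regime (a) these bounds are summable in $n$. The Borel--Cantelli lemma and Theorem~\ref{general} give the first assertion for almost every $\beta\in(0,B)$, and we let $B$ tend to $\pi$ along a sequence. In regime (b) we use the bound with $B=2^{-i}$ together with $|d\lambda/d\beta|\le C\beta^{-3}$. It shows that the large $\lambda$ violating \eqref{C2} form a set of finite measure. Theorem~\ref{general} now gives the second assertion.
\end{proof}

\subsection{Linearization of circle diffeomorphisms}

The following local theorem is due to Arnold, Moser and Herman, see \cite{Herman}. A tame version for vector fields is in \cite{FGMP}. We recall the classical proof to show that the constants are uniform.

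\begin{lemma}\label{circle}
Let $P=\id+\alpha+v$ be the lift of a smooth circle diffeomorphism with rotation number $\alpha$, where $|1-\e^{\ii k\alpha}|\ge\frac\gamma2k^{-10}$ for all $k\ge1$. If $\|v\|_{C^{66}}\le\delta_0(\gamma)$, there is a lift $\theta$ of a smooth circle diffeomorphism with $\theta\circ P=\theta+\alpha$, $\theta(0)=0$, $\frac12\le\theta'\le2$ and
\[
\|\theta-\id\|_{C^s}\le C(s,\gamma)\|v\|_{C^{s+65}}\qquad\text{for all }s.
\]
\end{lemma}

\begin{proof}
Let $\bar v$ be the mean of $v$ and $v^{(N)}$ its $N$-th de la Vall\'ee Poussin mean. The equation $u(t+\alpha)-u(t)=\bar v-v^{(N)}(t)$ has a solution with $\|u\|_{C^{s+2}}\le C_sN^{13}\|v\|_{C^s}$. Assume that $\|v\|_{C^1}\le N^{-39}$ with $N$ large. Conjugation by $\id+u$ turns $P$ into $\id+\alpha+v_+$, where
\[
v_+(t+u(t))=\bar v+(v-v^{(N)})(t)+u(t+\alpha+v(t))-u(t+\alpha).
\]
The rotation number is still $\alpha$, so $v_+$ has a zero. Thus $|\bar v|$ is bounded by the supremum of the rest of the right side. The composition estimates give
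\begin{equation}\label{KAMstep}
\|v_+\|_{C^s}\le C_s\bigl(N^{-j}\|v\|_{C^{s+j}}+N^{-26}\|v\|_{C^s}\bigr),\qquad j\in\{0,65\}.
\end{equation}
Iterate with $N_n=\lfloor N_0^{(3/2)^n}\rfloor$, where $N_0=N_0(\gamma)$ is a large integer and $\delta_0\le N_0^{-39}$. Call the iterates $v_n$ and $u_n$. The case $j=0$ of \eqref{KAMstep} gives $\|v_n\|_{C^s}\le C_s^n\|v\|_{C^s}$. The case $j=65$ then gives $\|v_{n+1}\|_{C^1}\le C^{n+1}N_n^{-65}\le N_{n+1}^{-39}$, so the iteration continues. It also gives
\[
\|u_{n+1}\|_{C^s}\le C_sN_{n+1}^{13}\|v_{n+1}\|_{C^s}\le C_s^{n+2}N_n^{-6}\|v\|_{C^{s+65}}.
\]
Hence $\sum_n\|u_n\|_{C^s}\le C_s\|v\|_{C^{s+65}}$. The maps $\theta_n=(\id+u_n)\circ\dots\circ(\id+u_0)$ satisfy
\[
\|\theta_n-\theta_{n-1}\|_{C^s}\le C_s\bigl(\|u_n\|_{C^s}+\|u_n\|_{C^1}\|\theta_{n-1}-\id\|_{C^s}\bigr).
\]
By the discrete Gronwall inequality they converge in every $C^s$ to a conjugacy with the asserted bound. Subtract its value at $0$, and decrease $\delta_0$ to get $\frac12\le\theta'\le2$.
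\end{proof}

\end{document}
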